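\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Fc}{\mathcal{F}}

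\begin{document}

\title{Simple Anosov representations by bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tholozan and Wang proved that the boundary of the set of $d$-Anosov representations of a closed surface group into $\SL(2d,\Cb)$, $d\geq 2$, contains \emph{simple Anosov} representations. We give a short elementary proof of this theorem and of its refinement to geodesics with a bounded number of self-intersections. The representations are obtained by bending and induction. One differential inequality replaces the theory of geometrically finite and relatively hyperbolic groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed connected hyperbolic surface $S$. The mapping class group of $S$ acts on the character varieties of $\Gamma$, and one would like to know where this action is properly discontinuous. The Anosov representations form one open set with this property \cite{Lab06,Lab08}. For free groups, Minsky \cite{Min13} obtained a larger set by asking for good behaviour along primitive elements only, and Wang \cite{Wan23} expressed this as an Anosov property on part of the geodesic flow. Tholozan and Wang \cite{TW23} carried the idea over to $\Gamma$, with simple closed geodesics in the role of primitive elements.

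\begin{definition}
For $p\geq 0$, let $\Fc_p\subset T^1S$ be the closure of the set of unit vectors tangent to closed geodesics with at most $p$ self-intersections. A linear representation of $\Gamma$ is \emph{$k$-Anosov in restriction to $\Fc_p$} if its flat bundle has a dominated splitting of rank $k$ over $\Fc_p$ (see Section~\ref{s-bounded}). For $p=0$, it is called \emph{simple $k$-Anosov}.
\end{definition}

The main result of \cite{TW23} has two forms. Theorem~1.3 there gives a simple Anosov representation on the boundary of the Anosov domain, and Theorem~4.1 gives a representation that distinguishes $\Fc_p$ from $\Fc_{p+1}$. We prove both at once.

\begin{theorem}\label{t-main}
For all $p\geq 0$ and $d\geq 2$, there is a continuous path $(\rho_\kappa)_{\kappa\in[0,1]}$ in $\Hom(\Gamma,\SL(2d,\Cb))$ such that
\begin{enumerate}
\item $\rho_\kappa$ is $d$-Anosov for $\kappa<1$;
\item $\rho_1$ is $d$-Anosov in restriction to $\Fc_p$;
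\item $\rho_1$ is not $d$-Anosov in restriction to $\Fc_{p+1}$.
\end{enumerate}
In particular, $\rho_1$ is simple $d$-Anosov and lies on the boundary of the set of $d$-Anosov representations.
\end{theorem}

\subsection{Earlier work and method}
We keep the outline of \cite{TW23}: lift a non-simple closed geodesic to a simple one $c$ in a finite covering, find a representation of the covering group into $\SL(2,\Cb)$ that degenerates only along $c$, and induce it to $\Gamma$. The difficulty lies in the second step. In \cite{TW23}, the representation comes from the Maskit combination theorems. Its Anosov property is imported from the relatively Anosov theory of Zhu and Zimmer, by means of Mineyev's flow space and the description of the Bowditch boundary by Tran and Manning.

Two recent constructions in rank one also go through geometric finiteness. Remfort-Aurat \cite{RA26} obtains simple-stable representations into $\mathsf{PU}(2,1)$ from a criterion for geometrically finite groups. Minsky and Wang \cite{MW26} obtain them in $\Isom(\Hb^4)$ from the uniformization of geometrically finite Kleinian groups and an argument of Lee \cite{Lee15}.

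Here the second step is a computation. We bend a Fuchsian representation along a geodesic $b$ that crosses $c$, and spread the bending over a collar of $b$ with density $\kappa/\cosh s$, where $s$ is the signed distance to $b$. Along any geodesic, a flat section $\psi$ then satisfies
\[\frac{d}{dt}\big(|\psi_2|^2-|\psi_1|^2\big)\;\geq\;(1-\kappa\dot s^2)\,|\psi|^2\]
in the collar, and the same inequality with factor $1$ outside it. The factor vanishes identically only if $\kappa=1$ and the geodesic is $c$. This gives (1) and (2) together. Beyond linear algebra and plane hyperbolic geometry, we use only the Morse lemma, the bigon criterion, and the fact that surface holonomies lift to $\SL_2$.

The individual ideas have precedents. Bending is due to Thurston, see \cite{EM87}, and trace formulas such as \eqref{e-trace} appear in Parker--Series \cite{PS95}. Our critical angle is the horocyclic one discussed by Bridgeman--Canary--Yarmola \cite{BCY16}. The inequality is modelled on the study of surfaces in $\Hb^3$ with principal curvatures at most $1$ \cite{Eps86}, and on Lewowicz's use of monotone quadratic forms \cite{Lew80}.

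\subsection{Structure of the paper}
Section~\ref{s-bounded} reduces the Anosov property to the absence of bounded orbits. Section~\ref{s-bending} builds the representations into $\SL(2,\Cb)$, and Section~\ref{s-construction} deduces Theorem~\ref{t-main}. As in the construction of \cite{TW23}, surfaces are assumed orientable. Section~\ref{s-further} removes this assumption and shows that continuing our path beyond $\kappa=1$ gives unfaithful examples.

\section{Restricted Anosov representations and bounded orbits}\label{s-bounded}

\subsection{Dominated splittings}
Let $\Sigma$ be a closed connected hyperbolic surface with fundamental group $\Lambda$. A \emph{subflow} is a compact subset $K\subset T^1\Sigma$ invariant under the geodesic flow. Given $\sigma:\Lambda\to\SL(n,\Cb)$, the geodesic flow lifts to a flow $\phi^t$ on the flat bundle $E_\sigma=\Lambda\backslash(T^1\widetilde\Sigma\times\Cb^n)$, which is trivial on the factor $\Cb^n$.

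We measure vectors with a continuous family of Hermitian norms $\|\cdot\|_z$ on $\Cb^n$, indexed by $z\in\widetilde\Sigma$, such that $\|\sigma(\gamma)v\|_{\gamma z}=\|v\|_z$. Any two such families are uniformly comparable, so the choice does not matter. We take the norms to have unit volume, so that $|\det\phi^t|=1$.

\begin{definition}
A continuous invariant splitting $E_\sigma|_K=E^s\oplus E^u$, with $E^s$ of rank $k$, is \emph{dominated of rank $k$} if there are $C,\lambda>0$ such that
\[\frac{\|\phi^tv\|}{\|\phi^tv'\|}\leq Ce^{-\lambda t}\frac{\|v\|}{\|v'\|}\]
for all $t\geq0$ and all nonzero $v\in E^s$, $v'\in E^u$ in the same fibre. If it exists, $\sigma$ is \emph{$k$-Anosov in restriction to $K$}, and \emph{$k$-Anosov} when $K=T^1\Sigma$. The splitting is \emph{hyperbolic} if it satisfies the stronger estimates
\[\|\phi^tv\|\leq Ce^{-\lambda t}\|v\|,\qquad \|\phi^{-t}v'\|\leq Ce^{-\lambda t}\|v'\|.\]
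\end{definition}

\subsection{Bounded orbits}
The following criterion goes back to Sacker--Sell \cite{SS74} and Selgrade \cite{Sel75}; see also \cite[Theorem~1.2]{DFLY16}. We include its short proof.

\begin{lemma}\label{l-bounded}
Let $n=2$. If no nonzero vector of $E_\sigma|_K$ has a bounded orbit, then $E_\sigma|_K$ has a hyperbolic splitting into two line bundles.
\end{lemma}

\begin{proof}
By compactness of the unit sphere bundle over $K$, there is $T>0$ such that
\begin{equation}\label{e-double}
\max_{|t|\leq T}\|\phi^tv\|>2\|v\|\qquad\text{for all }v\neq0.
\end{equation}
Let $C$ bound the operator norms of $\phi^t$ for $|t|\leq T$. Let $E^s$ and $E^u$ be the sets of vectors with bounded forward and backward orbit, respectively. They are invariant, linear in each fibre, and meet only in zero.

For $v\in E^s$, put $M(t)=\sup_{u\geq t}\|\phi^uv\|$. By \eqref{e-double}, $M(t+T)\leq M(t)/2$. Hence $M(0)$ is attained on $[0,T]$, and $\|\phi^tv\|\leq 2C\,2^{-t/T}\|v\|$ for $t\geq0$. This uniform estimate also shows that $E^s$ is closed.

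Since $|\det\phi^k|=1$, a given fibre contains, for each $k\geq1$, a unit vector $v_k$ with $\|\phi^kv_k\|\leq1$. By \eqref{e-double}, the maximum of $\|\phi^tv_k\|$ on $[0,k]$ is attained within $T$ of an endpoint, so it is at most $C$. Any limit of the $v_k$ is therefore a unit vector of $E^s$.

The same holds for $E^u$ with time reversed. So $E^s$ and $E^u$ are transverse fields of lines, and they are continuous because they are closed.
\end{proof}

\begin{remark}\label{r-metric}
The hypothesis of Lemma~\ref{l-bounded} can be checked in any hyperbolic metric on $\Sigma$. Indeed, it says that $\sup_{z\in\ell}\|v\|_z=\infty$ for each $v\neq0$ and each geodesic line $\ell\subset\widetilde\Sigma$ lying over $K$. By the Morse lemma, two hyperbolic metrics define the same circle at infinity, and their geodesics with the same endpoints are at bounded Hausdorff distance. By cocompactness, the norms at points a bounded distance apart are uniformly comparable. So the condition depends only on the endpoints of $\ell$. Finally, for either metric, subflows correspond to closed $\Lambda$-invariant sets of pairs of distinct points at infinity, and homotopic closed geodesics give the same set.
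\end{remark}

\section{Bending Fuchsian representations}\label{s-bending}

This section proves the following statement.

\begin{proposition}\label{p-bend}
Let $c$ be a nonseparating simple closed geodesic in $\Sigma$. There is a continuous path $(\sigma_\kappa)_{\kappa\in[0,1]}$ in $\Hom(\Lambda,\SL(2,\Cb))$ such that
\begin{enumerate}
\item for $\kappa<1$, $E_{\sigma_\kappa}$ has a hyperbolic splitting of rank $1$ over $T^1\Sigma$;
\item $E_{\sigma_1}$ has a hyperbolic splitting of rank $1$ over every subflow that contains no vector tangent to $c$;
\item $\sigma_1(c)$ has trace $\pm2$.
\end{enumerate}
\end{proposition}

By Lemma~\ref{l-bounded} and Remark~\ref{r-metric}, it suffices for (1) and (2) to rule out bounded orbits, in a hyperbolic metric of our choice.

\subsection{A convenient metric}
Given a simple closed geodesic $b$ and $r>0$, a \emph{crossing segment} is a geodesic segment of length $2r$ orthogonal to $b$ at its midpoint.

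\begin{lemma}\label{l-metric}
There are a hyperbolic metric on $\Sigma$, a simple closed geodesic $b$ and $r>0$ with the following property. The crossing segments are pairwise disjoint and embedded, except that one of them closes up to form the geodesic $c$, of length $2r$.
\end{lemma}

\begin{proof}
Tile the torus $\Rb^2/2\Zb^2$ by four unit squares, and remove a small disc around the vertex $(1,1)$. Each square becomes a pentagon. Give it the metric of the regular right-angled hyperbolic pentagon, and let $r$ be the side length. The result is a hyperbolic one-holed torus with geodesic boundary, which we complete to a closed hyperbolic surface of the same genus as $\Sigma$. All nonseparating simple closed curves are equivalent under diffeomorphisms, so we may identify this surface with $\Sigma$ in such a way that $c=\{x=0\}$. Put $b=\{y=0\}$.

Each pentagon has exactly one side $e$ on $b$. The two neighbours of $e$ have length $r$ and are the common perpendiculars from $e$ to the two remaining sides. Consider an arc of length $r$ that enters the pentagon orthogonally at an interior point of $e$. It misses the neighbours of $e$, because distinct perpendiculars to a line are disjoint, and it is too short to reach the remaining sides. So these arcs stay inside their pentagons and are pairwise disjoint. Only two crossing segments are left. One lies in $\{x=1\}$ and joins two distinct points of the boundary of the hole. The other is $c$.
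\end{proof}

\subsection{The bent representations}
Fix this metric, identify $\widetilde\Sigma$ with the upper half-plane $\Hb^2$, and let $j:\Lambda\to\SL(2,\Rb)$ be a lift of the holonomy. Orient and co-orient $b$. For each lift $\beta\subset\Hb^2$ of $b$, let $s_\beta$ be the signed distance to $\beta$, and let $X_\beta\in\mathfrak{sl}(2,\Rb)$ generate the unit speed translations along $\beta$. Thus $s_{\gamma\beta}\circ\gamma=s_\beta$ and $X_{\gamma\beta}=j(\gamma)X_\beta j(\gamma)^{-1}$. By Lemma~\ref{l-metric}, the strips $U_\beta=\{|s_\beta|<r\}$ are pairwise disjoint. Put
\[\vartheta(s)=\arctan(\sinh s),\qquad\text{so that}\qquad \vartheta'(s)=\cos\vartheta(s)=\frac1{\cosh s}.\]

Fix $\kappa\geq0$. The components $P$ of $\Hb^2\setminus\bigcup\beta$ and the lines $\beta$ are the vertices and edges of a tree. Working outwards along this tree, we obtain a continuous map $F:\Hb^2\to\SL(2,\Cb)$ that is constant on each $P\setminus\bigcup U_\beta$ and has the form
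\begin{equation}\label{e-F}
F=A_\beta\exp\big(i\kappa\,\vartheta(s_\beta)X_\beta\big)\qquad\text{on }U_\beta,
\end{equation}
with constants $A_\beta\in\SL(2,\Cb)$. Such a map is unique up to left multiplication by a constant. For $\gamma\in\Lambda$, the map $z\mapsto F(\gamma z)j(\gamma)$ has the same form, so
\begin{equation}\label{e-equiv}
F(\gamma z)\,j(\gamma)=\sigma_\kappa(\gamma)\,F(z)
\end{equation}
for some $\sigma_\kappa(\gamma)\in\SL(2,\Cb)$. This identity shows that $\sigma_\kappa$ is a homomorphism. We normalize $F$ by $F(o)=\mathrm{Id}$ at a base point $o$. Then $F$ and $\sigma_\kappa$ depend continuously on $\kappa$.

To compute the trace of $c$, choose coordinates in which one line $\beta$ is the imaginary axis, with $X_\beta=H:=\diag(\frac12,-\frac12)$, and the unit half-circle is a lift of $c$. Let $\gamma\in\Lambda$ be the translation of length $2r$ along this half-circle in the direction of increasing $s_\beta$, and take for $o$ the point of the half-circle where $s_\beta=-r$. By \eqref{e-F} and \eqref{e-equiv},
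\[\sigma_\kappa(\gamma)=F(\gamma o)j(\gamma)=\diag\big(e^{i\kappa\vartheta(r)},e^{-i\kappa\vartheta(r)}\big)\,j(\gamma).\]
The two diagonal entries of $j(\gamma)$ are equal, with value $\pm\cosh r$. Hence
\begin{equation}\label{e-trace}
\tr\sigma_\kappa(c)=\pm2\cosh r\,\cos\big(\kappa\vartheta(r)\big),
\end{equation}
which is $\pm2$ for $\kappa=1$.

\subsection{A monotone Hermitian form}
Let $|\cdot|$ be the standard norm on $\Cb^2$. For $z=g\cdot i$ with $g\in\SL(2,\Rb)$, put
\begin{equation}\label{e-norm}
\|v\|_z=\big|g^{-1}F(z)^{-1}v\big|.
\end{equation}
This does not depend on $g$, because the stabilizer of $i$ is unitary. It is $\sigma_\kappa$-equivariant by \eqref{e-equiv}.

Every unit speed geodesic can be written $z(t)=g_t\cdot i$ with $g_t=g\exp(tH)$ and $g\in\SL(2,\Rb)$. Given $v\in\Cb^2$, set
\[\psi(t)=g_t^{-1}F(z(t))^{-1}v,\qquad Q=|\psi_2|^2-|\psi_1|^2.\]
Then $|\psi(t)|=\|v\|_{z(t)}$, and $\psi$ is continuous and piecewise smooth. When $z(t)\in U_\beta$, write $s(t)=s_\beta(z(t))$ and $m(t)=1-\kappa\dot s(t)^2$. At all other times put $m(t)=1$.

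\begin{lemma}\label{l-ineq}
Outside a discrete set of times, $\dot Q\geq m\,|\psi|^2$.
\end{lemma}

\begin{proof}
Outside the strips, $\dot\psi=-H\psi$, so $\dot Q=|\psi|^2$. In $U_\beta$, \eqref{e-F} gives
\[\dot\psi=-H\psi-i\mu Y\psi,\qquad \mu=\frac{\kappa\dot s}{\cosh s},\qquad Y=g_t^{-1}X_\beta g_t=\begin{pmatrix}y_0&y_1\\y_2&-y_0\end{pmatrix},\]
where $\mu$ and $Y$ are real. Therefore
\[\tfrac{d}{dt}|\psi_1|^2=-|\psi_1|^2+2\mu y_1\operatorname{Im}(\bar\psi_1\psi_2),\qquad
\tfrac{d}{dt}|\psi_2|^2=|\psi_2|^2-2\mu y_2\operatorname{Im}(\bar\psi_1\psi_2),\]
and $\dot Q\geq\big(1-|\mu|\,|y_1+y_2|\big)|\psi|^2$.

The Killing field of $Y$ is $y_1+2y_0z-y_2z^2$, and its horizontal component at $z=i$ is $y_1+y_2$. The isometry $g_t$ sends the vertical direction at $i$ to the direction of the geodesic. So $y_1+y_2$ is the component of the Killing field of $X_\beta$ normal to the geodesic at $z(t)$. That field has length $\cosh s$ and is orthogonal to the gradient of $s_\beta$. Hence $|y_1+y_2|=|\dot s|\cosh s$, and $|\mu|\,|y_1+y_2|=\kappa\dot s^2$.
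\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-bend}]
Part (3) is \eqref{e-trace}. For (1) and (2), let $z(t)$ lie over the subflow in question. Since $\kappa\leq1$, we have $m\geq0$. We claim that
\begin{equation}\label{e-div}
\int_0^\infty m\,dt=\int_{-\infty}^0m\,dt=\infty.
\end{equation}

For $\kappa<1$ this is clear, as $m\geq1-\kappa$. Let $\kappa=1$, and let $Z\subset T^1\Sigma$ be the compact set of unit vectors tangent to crossing segments. As a function of the tangent vector, $m$ is bounded away from $0$ outside any neighbourhood of $Z$. A complete geodesic with all its tangent vectors in $Z$ is a concatenation of crossing segments, so it is $c$ by Lemma~\ref{l-metric}. In each time direction, our orbit accumulates on a complete orbit of the subflow. That orbit is not $c$, so it contains a vector $w\notin Z$. Our orbit then spends infinite time in a neighbourhood of $w$ on which $m$ is bounded away from $0$. This proves \eqref{e-div}.

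Now let $v\neq0$. By Lemma~\ref{l-ineq}, $Q$ is nondecreasing and not constant, so $Q(t_0)\neq0$ for some $t_0$. If $Q(t_0)>0$, then for $t\geq t_0$ we have $|\psi|^2\geq Q\geq Q(t_0)$, hence $\dot Q\geq Q(t_0)\,m$. By \eqref{e-div}, $Q\to+\infty$ as $t\to+\infty$. If $Q(t_0)<0$, the same argument gives $Q\to-\infty$ as $t\to-\infty$. In both cases $\|v\|_{z(t)}^2\geq|Q(t)|$ is unbounded, as required.
\end{proof}

\section{Construction of simple Anosov representations}\label{s-construction}

\subsection{A geodesic with a simple lift}
The next lemma replaces the example drawn in \cite{TW23}. Curves of this kind are known, see Das--Kabiraj \cite{DK24}. We give a direct proof.

\begin{lemma}\label{l-curve}
For all $p\geq0$ and $d\geq2$, there are a connected covering $\pi:\Sigma\to S$ of degree $d$ and a nonseparating simple closed geodesic $c\subset\Sigma$ such that $\pi(c)$ has exactly $p+1$ self-intersections, all of them transverse double points.
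\end{lemma}

\begin{proof}
First let $d=2$. Consider the double covering $\Tb'=\Rb^2/(2\Zb\times\Zb)$ of $\Tb=\Rb^2/\Zb^2$, with deck involution $\tau(x,y)=(x+1,y)$. Put $n=p+2$ and
\[f(x)=\frac n2\,x-\frac{n-1}4\cos\pi x,\qquad D(x)=f(x+1)-f(x)=\frac n2+\frac{n-1}2\cos\pi x.\]
Since $f(x+2)=f(x)+n$, the graph of $f$ is a simple closed curve $c_0\subset\Tb'$. In the coordinates $(x,y-f(x))$, the curve $c_0$ is horizontal and $\tau c_0$ is the graph of $D$ modulo $1$. Over one period, $D$ decreases from $n-\frac12$ to $\frac12$ and increases back. So $c_0$ and $\tau c_0$ meet transversally in $2(n-1)$ points. The arcs of $\tau c_0\setminus c_0$ cross the annulus $\Tb'\setminus c_0$, except for the two that contain the extrema of $D$. Hence exactly two components of $\Tb'\setminus(c_0\cup\tau c_0)$ are bigons, and $\tau$ exchanges them.

Write $S$ as a connected sum $\Tb\#N$, where $N$ is not a sphere and is attached inside the image of these bigons. Attaching a copy of $N$ inside each bigon gives a double covering $\Sigma\to S$ in which $c_0$ and $\tau c_0$ form no bigon. By the bigon criterion, two transverse simple closed curves without bigons meet minimally in their isotopy classes, as do distinct simple closed geodesics \cite[\S1.2]{FM12}. So the geodesic representatives $c$ and $\tau c$ are simple, distinct, and meet in exactly $2(n-1)$ points. Thus $\pi(c)$ has $n-1=p+1$ double points. The curve $c$ is nonseparating because $c_0$ meets the circle $\{x=\frac12\}$ once.

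For general $d$, map $\Gamma$ onto $\pi_1(\Tb)*\pi_1(N)$, and let each factor act on $\{1,\dots,d\}$ through a quotient of order two. For $\pi_1(\Tb)$, use the quotient that defines $\Tb'$ and the involution $(1\,2)(3\,4)\cdots$. For $\pi_1(N)$, use any such quotient and the involution $(2\,3)(4\,5)\cdots$. The action is transitive, so it defines a connected covering of degree $d$. Over the holed torus, its sheets $1$ and $2$ form the double covering used above. It therefore contains $c_0$ as a nonseparating simple curve, whose geodesic representative projects to the same closed geodesic of $S$ as before.
\end{proof}

\subsection{The induced representation}
Let $\pi:\Sigma\to S$ be this covering, let $\Lambda\subset\Gamma$ be its fundamental group, and choose representatives $\gamma_1=1,\dots,\gamma_d$ of $\Gamma/\Lambda$. For $\sigma:\Lambda\to\SL(2,\Cb)$, the matrix $(\Ind\sigma)(\gamma)$ has $(k,l)$ block $\sigma(\gamma_k^{-1}\gamma\gamma_l)$ if $\gamma_k^{-1}\gamma\gamma_l\in\Lambda$, and $0$ otherwise. A permutation of blocks of size two is even, so $\Ind\sigma$ takes values in $\SL(2d,\Cb)$.

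The fibre of $E_{\Ind\sigma}$ at $w\in T^1S$ is the direct sum of the fibres of $E_\sigma$ at the $d$ lifts of $w$, and the flow acts summand by summand. Taking sums of stable lines and of unstable lines, we see that a hyperbolic splitting of rank $1$ of $E_\sigma$ over $\pi^{-1}(K)$ gives a hyperbolic splitting of rank $d$ of $E_{\Ind\sigma}$ over $K$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Apply Proposition~\ref{p-bend} to the geodesic $c$ of Lemma~\ref{l-curve}, and put $\rho_\kappa=\Ind\sigma_\kappa$. Part (1) follows at once.

Let $w$ be tangent to $\pi(c)$. A long enough geodesic arc starting from $w$ crosses itself transversally at $p+1$ distinct points of $S$, and these crossings persist when $w$ is perturbed. So no vector near $w$ is tangent to a closed geodesic with at most $p$ self-intersections, and $w\notin\Fc_p$. Hence the subflow $\pi^{-1}(\Fc_p)$ contains no vector tangent to $c$, which gives (2).

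Let $\gamma\in\Lambda$ represent $c$. The matrix $\rho_1(\gamma^{d!})$ is block diagonal with $d$ blocks in $\SL(2,\Cb)$, and its first block $\sigma_1(\gamma)^{d!}$ has both eigenvalues of modulus $1$. When its eigenvalues are ordered by modulus, the $d$-th and the $(d+1)$-th therefore both have modulus $1$. A dominated splitting of rank $d$ over the closed orbit $\pi(c)\subset\Fc_{p+1}$ would force these two moduli to differ. This proves (3).
\end{proof}

\subsection{Non-orientable surfaces and deformations}\label{s-further}

\begin{remark}
The proof covers non-orientable $S$ with the following adjustments.
\begin{enumerate}
\item We still have $S=\Tb\#N$ with $N$ not a sphere. The facts quoted from \cite{FM12} are proved in the universal covering and hold for two-sided curves on any closed hyperbolic surface. So Lemma~\ref{l-curve} holds.
\item A neighbourhood of $c_0\cup\{x=\frac12\}$ is a one-holed torus in $\Sigma$, and its complement has Euler characteristic $\chi(\Sigma)+1<0$. Use this torus in Lemma~\ref{l-metric}.
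\item Let $G\subset\SL(2,\Cb)$ be the preimage of $\Isom(\Hb^2)=\PGL(2,\Rb)\subset\PSL(2,\Cb)$. Torsion-free discrete subgroups of $\PSL(2,\Cb)$ lift to $\SL(2,\Cb)$ \cite{Cul86}, so the holonomy lifts to $j:\Lambda\to G$. In \eqref{e-norm}, allow $g\in G$. The stabilizer of $i$ in $G$ is still unitary, and the rest is unchanged.
\end{enumerate}
\end{remark}

The same family also gives unfaithful examples, without the stability theorem of Sullivan that is used for the deformation argument in \cite{TW23}.

\begin{corollary}
The representation $\rho_1$ is a limit of unfaithful representations that are $d$-Anosov in restriction to $\Fc_p$.
\end{corollary}

\begin{proof}
The norms \eqref{e-norm} are continuous in $\kappa$. By compactness, \eqref{e-double} over $\pi^{-1}(\Fc_p)$ persists for $\kappa$ near $1$, and it excludes bounded orbits. So $\rho_\kappa=\Ind\sigma_\kappa$ remains $d$-Anosov in restriction to $\Fc_p$. By \eqref{e-trace}, $\sigma_\kappa(c)$ has finite order for a sequence of parameters $\kappa$ decreasing to $1$. For these parameters, each $\gamma_k(\ker\sigma_\kappa)\gamma_k^{-1}$ meets the surface group $\bigcap_l\gamma_l\Lambda\gamma_l^{-1}$ in a nontrivial normal subgroup. Two nontrivial normal subgroups of a hyperbolic surface group intersect nontrivially, since otherwise they would commute. Hence $\ker\rho_\kappa=\bigcap_k\gamma_k(\ker\sigma_\kappa)\gamma_k^{-1}$ is nontrivial.
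\end{proof}

\begin{thebibliography}{DFLY16}

\bibitem[BCY16]{BCY16}
M.~Bridgeman, R.~Canary and A.~Yarmola.
An improved bound for Sullivan's convex hull theorem.
\emph{Proc. London Math. Soc.} 112:146--168, 2016.

\bibitem[Cul86]{Cul86}
M.~Culler.
Lifting representations to covering groups.
\emph{Adv. Math.} 59:64--70, 1986.

\bibitem[DFLY16]{DFLY16}
D.~Damanik, J.~Fillman, M.~Lukic and W.~Yessen.
Characterizations of uniform hyperbolicity and spectra of CMV matrices.
\emph{Discrete Contin. Dyn. Syst. Ser. S} 9:1009--1023, 2016.

\bibitem[DK24]{DK24}
D.~Das and A.~Kabiraj.
Simple lift of non-simple closed curves.
arXiv:2404.07627, 2024.

\bibitem[EM87]{EM87}
D.~B.~A. Epstein and A.~Marden.
Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces.
In \emph{Analytical and geometric aspects of hyperbolic space}, Cambridge University Press, 1987.

\bibitem[Eps86]{Eps86}
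C.~L. Epstein.
The hyperbolic Gauss map and quasiconformal reflections.
\emph{J. Reine Angew. Math.} 372:96--135, 1986.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
\emph{A primer on mapping class groups}.
Princeton University Press, 2012.

\bibitem[Lab06]{Lab06}
F.~Labourie.
Anosov flows, surface groups and curves in projective space.
\emph{Invent. Math.} 165:51--114, 2006.

\bibitem[Lab08]{Lab08}
F.~Labourie.
Cross ratios, Anosov representations and the energy functional on Teichm\"uller space.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41:439--471, 2008.

\bibitem[Lee15]{Lee15}
M.~Lee.
Dynamics on the $\mathrm{PSL}(2,\mathbb C)$-character variety of a twisted $I$-bundle.
\emph{Groups Geom. Dyn.} 9:187--201, 2015.

\bibitem[Lew80]{Lew80}
J.~Lewowicz.
Lyapunov functions and topological stability.
\emph{J. Differential Equations} 38:192--209, 1980.

\bibitem[Min13]{Min13}
Y.~Minsky.
On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb C)$ characters.
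\emph{Israel J. Math.} 193:47--70, 2013.

\bibitem[MW26]{MW26}
Y.~Minsky and T.~Wang.
Ending currents of hyperbolic group actions.
arXiv:2610.18887, 2026.

\bibitem[PS95]{PS95}
J.~R. Parker and C.~Series.
Bending formulae for convex hull boundaries.
\emph{J. Anal. Math.} 67:165--198, 1995.

\bibitem[RA26]{RA26}
U.~Remfort-Aurat.
Simple-stable representations of surface groups in $\mathrm{PU}(2,1)$.
arXiv:2605.28891, 2026.

\bibitem[Sel75]{Sel75}
J.~F. Selgrade.
Isolated invariant sets for flows on vector bundles.
\emph{Trans. Amer. Math. Soc.} 203:359--390, 1975.

\bibitem[SS74]{SS74}
R.~J. Sacker and G.~R. Sell.
Existence of dichotomies and invariant splittings for linear differential systems~I.
\emph{J. Differential Equations} 15:429--458, 1974.

\bibitem[TW23]{TW23}
N.~Tholozan and T.~Wang.
Simple Anosov representations of closed surface groups.
arXiv:2307.02934, 2023.

\bibitem[Wan23]{Wan23}
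T.~Wang.
Anosov representations over closed subflows.
\emph{Trans. Amer. Math. Soc.}, 2023. arXiv:2112.11305.

\end{thebibliography}

\end{document}
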